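\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,bbm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ind}[1]{\mathbbm{1}_{#1}}
\newcommand{\Ind}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\mathbf{e}}
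\DeclareMathOperator{\sgn}{sgn}

\title{On almost sure divergence of chaos expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a square integrable functional of Brownian motion whose Wiener chaos expansion diverges almost surely. More generally, almost surely divergent expansions into tetrahedral chaoses exist for every sequence of independent, centered, normalized random variables with uniformly integrable squares. As a consequence, spherical partial sums of multiple Fourier series satisfy no dimension-free maximal inequality of weak type $(2,2)$.

We also prove that all square integrable functionals of a Poisson process have almost surely convergent expansions if and only if the intensity measure is finite. For Rademacher sequences, and for Poisson processes with infinite non-atomic intensity, we show that the Rademacher--Menshov condition is optimal, even for bounded random variables.
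\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A square integrable functional of a Gaussian or Poisson process is the sum of an orthogonal series of multiple stochastic integrals. In the same way, a square integrable function of a Rademacher sequence is the sum of its homogeneous Walsh components. These chaos expansions underlie Malliavin calculus, the analysis of Boolean functions and many limit theorems; see, e.g., the monographs \cite{Janson,LastPenrose}. They converge in $L_2$ by construction. Their relation to almost sure convergence is much less clear.

For random variables with finitely many components this relation was studied by Poly and Zheng \cite{PolyZheng} and by Adamczak \cite{Adamczak}. They found that, under mild assumptions, the decomposition into chaoses commutes with almost sure limits. Without a bound on the degree, a more basic question comes first:
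\begin{center}
\emph{does the chaos expansion of a square integrable random variable converge almost surely?}
\end{center}
This is the counterpart for chaoses of the problem solved for Fourier series by Carleson \cite{Carleson}. To the best of our knowledge it has not been answered before. We show that the answer is negative on every infinite-dimensional Gaussian space, on every Poisson space of infinite intensity, and for every i.i.d. sequence with mean zero and variance one. We begin by recalling the positive results with which ours should be compared.

\subsection{Earlier results}

Let $\X=(X_i)_{i\in\N}$ be a sequence of independent random variables such that
\begin{equation}\label{eq:ui}
\E X_i=0,\qquad \E X_i^2=1,\qquad \{X_i^2\}_{i\in\N}\ \text{is uniformly integrable}.
\end{equation}
Let $\cC_k(\X)$, the homogeneous tetrahedral chaos of degree $k$, be the closed span in $L_2$ of the products $X_{i_1}\cdots X_{i_k}$ with $i_1<\ldots<i_k$. The following theorem was obtained in \cite{PolyZheng} for variables with bounded moments of order $2+\delta$, and in \cite{Adamczak} under \eqref{eq:ui}.

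\begin{theorem}[\cite{PolyZheng,Adamczak}]\label{thm:finite}
Assume \eqref{eq:ui}. Fix $d\in\N$ and let $Z_n=\sum_{k=0}^dZ_{n,k}$, $1\le n\le\infty$, with $Z_{n,k}\in\cC_k(\X)$. If $Z_n\to Z_\infty$ a.s., then $Z_{n,k}\to Z_{\infty,k}$ a.s. for every $k\le d$.
\end{theorem}

The same holds for Wiener chaoses \cite{PolyZheng}, and for Poisson chaoses if the sequence has an integrable majorant \cite{Adamczak}. Counterexamples related to questions from these two papers were given by Pratelli and Rigo \cite{PratelliRigo}.

For an infinite expansion $F=\sum_kF_k$, Stein's maximal theorem for symmetric Markov semigroups \cite{Stein} shows that $\sum_kr^kF_k\to F$ a.s. as $r\nearrow1$. In the case of a single Gaussian variable, equiconvergence theorems link the partial sums with Carleson's theorem; see \cite{Muckenhoupt}. Finally, there is the classical criterion valid for all orthogonal series (see, e.g., \cite{KashinSaakyan}).

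\begin{theorem}[Rademacher, Menshov]\label{thm:RM}
If the random variables $F_k$ are orthogonal and $\sum_k\log^2(k+2)\,\E F_k^2<\infty$, then $\sum_kF_k$ converges almost surely.
\end{theorem}

Menshov showed that the factor $\log^2k$ is optimal for general orthogonal systems. By theorems of Olevskii and Ulyanov, every complete system admits divergent series after a suitable rearrangement; see again \cite{KashinSaakyan}. These results do not apply to our question, in which both the orthogonal subspaces and their order are prescribed.

\section{Results for independent random variables}\label{sec:results-independent}

In this section and the next one we state our results. The proofs are in Sections \ref{sec:independent} and \ref{sec:Poisson}.

\subsection{Preliminaries}

If $F=\sum_kF_k$ is a decomposition indexed by an ordered set, we write
\[
F^*=\sup_n\Big|\sum_{k\le n}F_k\Big|.
\]
Unless stated otherwise, the decomposition is the one into chaoses, and $\Pi_k$ denotes the projection onto the $k$-th chaos. We set $\T=\R/\Z$, $\Z_q=\Z/q\Z$ and $\ee(t)=e^{2\pi it}$. The letters $c,C$ stand for positive absolute constants, whose values may change from line to line.

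\subsection{Main results}

The main theorem of the article has the same assumptions as Theorem \ref{thm:finite}.

\begin{theorem}\label{thm:main}
Let $\X$ be any sequence of independent random variables satisfying \eqref{eq:ui}. Then there exist $F_k\in\cC_k(\X)$, $k\in\N$, such that $\sum_k\E F_k^2<\infty$ and
\[
\sup_n\Big|\sum_{k\le n}F_k\Big|=\infty\quad\text{a.s.}
\]
\end{theorem}

Apply this to $X_i=\sqrt2\cos(2\pi t_i)$ on $\T^\N$. A product of $k$ distinct variables $X_i$ has all its frequencies on the sphere $\{\xi\colon\sum_i\xi_i^2=k\}$. Thus the partial sums of the chaos expansion are spherical partial sums of the Fourier series, and we obtain the following corollary.

\begin{cor}\label{cor:spherical}
There is $f\in L_2(\T^\N)$ whose spherical partial sums $\sum_{|\xi|\le R}\widehat f(\xi)\ee(\xi\cdot t)$ are unbounded in $R$ for almost every $t$. In particular, the maximal operator of spherical partial sums on $\T^n$ satisfies no weak type $(2,2)$ inequality with a constant independent of $n$.
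\end{cor}

For Rademacher variables we can say more: on the discrete cube, Theorem \ref{thm:RM} is the best possible result of its kind.

\begin{theorem}\label{thm:Rademacher}
Let $\X$ be a Rademacher sequence and let $0\le\mu_k=o(\log^2k)$. Then there is a bounded random variable $F=\sum_kF_k$, $F_k\in\cC_k(\X)$, such that $\sum_k\mu_k\E F_k^2<\infty$ and $F^*=\infty$ a.s.
\end{theorem}

\section{Multiple stochastic integrals}\label{sec:results-integrals}

Consider a Gaussian stochastic measure with control measure $\nu$, and let $I_k$ be the corresponding $k$-fold integral. If $(f_i)$ is an orthonormal sequence in $L_2(\nu)$, then the variables $X_i=I_1(f_i)$ are i.i.d. standard Gaussian, and $\cC_k(\X)$ is contained in the $k$-th Wiener chaos. Hence Theorem \ref{thm:main} gives the following result.

\begin{theorem}\label{thm:Wiener}
If $L_2(\nu)$ is infinite-dimensional, in particular in the case of Brownian motion on $[0,1]$, then there is a square integrable random variable $F=\sum_kI_k(f_k)$ such that
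\[
\sup_n\Big|\sum_{k\le n}I_k(f_k)\Big|=\infty\quad\text{a.s.}
\]
\end{theorem}

For Poisson processes the answer depends on the total mass of the intensity.

\begin{theorem}\label{thm:Poisson}
Let $\eta$ be a Poisson process with a $\sigma$-finite intensity measure $\lambda$ on a space $\cX$.
\begin{enumerate}[(i)]
\item If $\lambda(\cX)<\infty$, then the chaos expansion of every $F\in L_2(\eta)$ converges absolutely a.s.
\item If $\lambda(\cX)=\infty$, then there is $F\in L_2(\eta)$ with $F^*=\infty$ a.s.
\item If $\lambda$ is infinite and non-atomic and $0\le\mu_k=o(\log^2k)$, then there is a bounded $F\in L_2(\eta)$ such that $\sum_k\mu_k\|\Pi_kF\|_2^2<\infty$ and $F^*=\infty$ a.s.
\end{enumerate}
\end{theorem}

\section{Further comments}

\subsection{Overview of the proof}

Theorem \ref{thm:main} reduces to the Gaussian case by the central limit theorem. By the usual argument with independent copies (cf. \cite{Burkholder}), it is enough to disprove the weak type inequality for $F^*$.

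We start with a function of about $L^3$ random signs whose partial sums have size $L$, provided that each sign is assigned a suitable degree. Its building block orders the characters of a finite plane by their slopes. An ordering by directions was used for the trigonometric system by Karagulyan \cite{Karagulyan}. On the Rademacher and Poisson spaces there are random signs which are homogeneous, or nearly so, and this is all that Theorems \ref{thm:Rademacher} and \ref{thm:Poisson}~(iii) require.

On the Gaussian space we represent a sign approximately as the \emph{ratio} of two homogeneous random variables. Such ratios exist because of Runge's theorem: holomorphic polynomials of a complex Gaussian variable $z$ approximate $\bar z$ in probability. This is the effect behind the Poisson counterexample of \cite{Adamczak}, where elements of the first chaos converge to a nonzero constant. In the Gaussian case it needs unbounded degrees.

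The denominators multiply our function by a weight $W$. If $\log|W|$ is spread over an interval of length $\sigma$, we lose a factor $\sqrt\sigma$ in the weak $L_2$ norm, and Runge's theorem gives no useful control of $\sigma$. To overcome this we use Runge's theorem only for one fixed accuracy. We then improve the accuracy by an error correcting code, which roughly squares the error at a small cost, and we iterate. This strategy is borrowed from fault tolerant quantum computation \cite{AharonovBenOr,BravyiKitaev}. The code is a version of Shamir's secret sharing scheme \cite{Shamir}, with polynomials evaluated on the shares as in \cite{BGW}. No results from these papers are needed. In the end $\sigma=L^{3/2+o(1)}$, so that $L/\sqrt\sigma\to\infty$.

The weight is the reason why Theorem \ref{thm:Wiener} is less precise than Theorem \ref{thm:Rademacher}. We do not know whether in the Gaussian case $F$ can be taken bounded, nor whether the factor $\log^2k$ is optimal there. Our construction also says nothing about convergence in a fixed finite dimension.

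\subsection{Organisation of the article}

Subsection \ref{sec:finite} contains the finite example and the proof of Theorem \ref{thm:Rademacher}. In Subsection \ref{sec:models} we state the main technical result, Proposition \ref{prop:models}, and deduce Theorem \ref{thm:main} from it. The proposition is proved in Subsections \ref{sec:Runge} and \ref{sec:code}. Section \ref{sec:Poisson} deals with Poisson processes. Three elementary facts are collected in Appendix \ref{app}.

\section{Proofs of results for independent random variables}\label{sec:independent}

Functions in this section are complex valued unless stated otherwise. Compact groups carry their Haar probability measures.

\subsection{A finite example and the proof of Theorem \ref{thm:Rademacher}}\label{sec:finite}

\begin{lemma}\label{le:finite}
For every large integer $L$ there exist $n\le CL^3$, a group $\Gamma=\Z_2^r$ with $r\le n$, elements $s_1,\ldots,s_n\in\Gamma$, integers $\gamma_1,\ldots,\gamma_n$ with $|\gamma_i|\le C^L$, and a function $g$ on $\Gamma$ with $|g|\le1$, having the following property. For a character $\chi$ of $\Gamma$ put
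\[
E(\chi)=\sum_{i=1}^n\gamma_i\chi(s_i),
\]
and let $g_k$ be the part of the Fourier expansion of $g$ carried by $\{E=k\}$. Then the decomposition $g=\sum_kg_k$ satisfies $\p(g^*\ge cL)\ge c$.
\end{lemma}

\begin{proof}
Let $B\ge2$ be an integer, to be fixed later, and let $q\in[BL,2BL)$ be a power of two. Enumerate the field $\mathbb F_q$ as $\alpha_0,\ldots,\alpha_{q-1}$. On $G=\mathbb F_q^2$ define
\[
\psi_v(x)=\Ind{x_2=\alpha_vx_1}-\frac1q,\qquad f=\sum_{v=0}^{q-1}\ee(-v/q)\psi_v.
\]
The function $\psi_v$ is a combination of the nontrivial characters which are trivial on the $v$-th line. These sets of characters are disjoint. Put $E_0=v$ on the $v$-th set, and $E_0=0$ on all remaining characters.

If $x_1\ne0$, then $x$ lies on exactly one of the lines, with number $V(x)$, and $f(x)=\ee(-V(x)/q)$. If $x_1=0$, then $f(x)=0$, and we put $V(x)=0$. Given that $x_1\neq0$, the variable $V$ is uniform, and so
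\begin{equation}\label{eq:block}
\E\sum_v\ee\big(t(v-V)\big)\ee(-v/q)\psi_v\bar f=\Big(1-\frac1q\Big)(1-\varphi(t)),\qquad
\varphi(t)=\Big|\frac1q\sum_{v=0}^{q-1}\ee\big(v(t-1/q)\big)\Big|^2.
\end{equation}

Let $\Gamma=G^L$ and $g=f^{\otimes L}$. We order the characters of $\Gamma$ by $\widetilde E(\chi)=\sum_{l=0}^{L-1}B^lE_0(\chi_l)$. Expanding $E_0$ in the basis $\chi\mapsto\chi(s)$, $s\in G$, we see that $E=q^2\widetilde E$ has the required form with $n=Lq^2$. For the rest of the proof we index the parts $g_k$ by the values of $\widetilde E$, which does not change $g^*$. Let $\widetilde V=\sum_lB^lV_l$, where $V_l$ is $V$ evaluated at the $l$-th coordinate. By \eqref{eq:block} and independence,
\[
\E\sum_k\ee\big(t(k-\widetilde V)\big)g_k\bar g=\Big(1-\frac1q\Big)^L\Phi(t),\qquad
\Phi=\prod_{l=0}^{L-1}(1-\varphi_l),\quad\varphi_l(t)=\varphi(B^lt).
\]
Apply to both sides the functional
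\[
\Lambda(h)=\sum_j\sgn(j)\widehat h(j)=-i\,\mathrm{p.v.}\!\int_{-1/2}^{1/2}h(t)\cot(\pi t)\,dt.
\]
Since $|\sum_k\sgn(k-\widetilde V)g_k|\le3g^*$, we get $\E g^*\ge|\Lambda(\Phi)|/6$.

We have $\Lambda(1)=0$ and
\[
\Lambda(\varphi_l)=\Lambda(\varphi)=-\frac{2i}q\sum_{j=1}^{q-1}\Big(1-\frac jq\Big)\sin\frac{2\pi j}q\longrightarrow-\frac i\pi\qquad(q\to\infty).
\]
As $0\le\varphi\le1$, we also have $|\Phi-1+\sum_l\varphi_l|\le\sum_{l<l'}\varphi_l\varphi_{l'}$. Hence, for large $L$,
\begin{equation}\label{eq:Lambda}
|\Lambda(\Phi)|\ge\frac L4-\sum_{l<l'}\int_{-1/2}^{1/2}\varphi_l(t)\varphi_{l'}(t)\frac{dt}{|t|}.
\end{equation}
Since $\varphi(0)=0$, we have $\varphi(s)\le C\min(q|s|,(qs)^{-2})$ for $|s|\le1/2$. Put $N=B^{l'-l}$ and $M(s)=\min(1,(qs)^{-2})$. Substituting $s=B^lt$ and using periodicity, we bound the integral in \eqref{eq:Lambda} by
\[
\int_{-1/2}^{1/2}\varphi(s)\varphi(Ns)\Big(\frac1{|s|}+CL\log B\Big)ds
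\le Cq\int_\R M(s)\varphi(Ns)\,ds\le\frac CN\sum_{j\ge0}M(j/N)\le C\Big(\frac1N+\frac1q\Big).
\]
The middle inequality holds because $\varphi(Ns)$ has integral $1/(qN)$ over each interval of length $1/N$. The sum in \eqref{eq:Lambda} is therefore at most $C(L/B+L^2/q)\le CL/B$. Fixing $B$ large, we obtain $\E g^*\ge cL$.

The function $\widetilde E$ takes at most $C^L$ values, so $\|g^*\|_2\le CL$ by Lemma \ref{le:RM}. The Paley--Zygmund inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rademacher}]
We use the notation of Lemma \ref{le:finite}. Let $t$ be a uniform element of $\Gamma$, whose coordinates are given by $r$ of the Rademacher variables. Define $y_i\in\Z_2$ by letting $(-1)^{y_i}$ be the product of $4n|\gamma_i|$ further variables, different for different $i$. Set
\[
Z=g\Big(t+\sum_iy_is_i\Big)\prod_{i\colon\gamma_i>0}(-1)^{y_i}.
\]
A character $\chi$ contributes to $Z$ a monomial of degree
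\[
\sum_i2n\big(|\gamma_i|+\gamma_i\chi(s_i)\big)+r_\chi=\mathrm{const}+2nE(\chi)+r_\chi,\qquad0\le r_\chi\le n.
\]
Thus $Z^*\ge g^*(t+\sum_iy_is_i)$. Moreover $Z$ depends on at most $C^L$ variables. We pass to the real or imaginary part and multiply by a monomial in new variables. For every large $N$ this gives a real polynomial $Z^{(N)}$ in $2N$ variables, with all terms of degree in $[N,2N]$, such that
\begin{equation}\label{eq:ZN}
|Z^{(N)}|\le1,\qquad\p\big((Z^{(N)})^*\ge c\log N\big)\ge c.
\end{equation}

Choose large integers $N_j$, $j\ge1$, with $N_{j+1}>N_j^5$, $\log N_j\ge j^3$, and $\mu_k\le j^{-4}\log^2N_j$ for $N_j\le k\le N_j^5$. Put
\begin{equation}\label{eq:blocks}
F=\sum_j\frac j{\log N_j}Z^{(N_j)},
\end{equation}
where the summands depend on disjoint sets of variables. Then $F$ is bounded and $\sum_k\mu_k\E F_k^2\le\sum_jj^{-2}$. The summands occupy disjoint intervals of degrees, so $2F^*\ge j(Z^{(N_j)})^*/\log N_j$ for all $j$. By \eqref{eq:ZN} and the Borel--Cantelli lemma, $F^*=\infty$ a.s.
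\end{proof}

\subsection{A technical proposition and the proof of Theorem \ref{thm:main}}\label{sec:models}

A \emph{weighted Gaussian space} is $\R^m$ with the standard Gaussian measure and with numbers $\omega_1,\ldots,\omega_m\ge0$, called weights. Let $H_\alpha(x)=\prod_iH_{\alpha_i}(x_i)$ be the products of monic Hermite polynomials. For $E\in\R$, let $\cH_E$ be the closed span of those $H_\alpha$ whose \emph{level} $\sum_i\omega_i\alpha_i$ equals $E$. If all weights are equal to one, these are the Wiener chaoses.

A product of weighted Gaussian spaces is again such a space, and levels add under tensor products. Every square integrable function of a variable of weight zero has level zero. We may therefore adjoin an independent uniform element of a finite group or a torus, all functions of which have level zero.

\begin{defi}\label{def:model}
Let $q\ge2$, $\Psi\colon\Z_q\to\R$, $0<\varepsilon\le1/4$ and $\kappa\ge1$. An \emph{$(\varepsilon,\kappa)$-model} of $\Psi$ consists of a $\Z_q$-valued random variable $Y$ and functions $h_y\in L_2$, $y\in\Z_q$, on a weighted Gaussian space, such that
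\begin{enumerate}[(a)]
\item for some $b\in\R$ and all $\xi\in\Z_q$, $\sum_y\ee(\xi y/q)h_y\in\cH_{b+\Psi(\xi)}$;
\item for all $y$, $\big|\|h_y\|_2-1\big|\le\varepsilon$ and $\|h_y\Ind{Y\ne y}\|_2\le\varepsilon$;
\item $\|h\|_4\le e^\kappa\|h\|_2$ for every $h$ in the linear span of the $h_y$.
\end{enumerate}
\end{defi}

For $q=2$ this says that $h_0+h_1$ and $h_0-h_1$ are homogeneous, and that their ratio is approximately the sign $(-1)^Y$. The point of the next proposition is that $\kappa$ grows more slowly than any power of $1/\varepsilon$.

\begin{prop}\label{prop:models}
For every $\ell\ge2$, every function $\Psi\colon\Z_2\to\R$ has an $(e^{-\ell},\kappa)$-model with $\kappa\le\exp(C\log^2\ell)$.
\end{prop}

We postpone its proof and first explain how models are combined. Given a model, let $\widetilde h_y$ be the function $h_y\Ind{Y=y}$ normalized in $L_2$. By (b), $\|h_y-\widetilde h_y\|_2\le3\varepsilon$. For $f\in L_2(\Z_q)$ define
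\begin{equation}\label{eq:J}
w=q^{-1/2}\sum_y\widetilde h_y,\qquad Jf=q^{-1/2}\sum_yf(y)h_y,\qquad J^0f=q^{-1/2}\sum_yf(y)\widetilde h_y=wf(Y).
\end{equation}
Then $J^0$ is an isometry and $\|J-J^0\|\le3\sqrt q\,\varepsilon$.

\begin{lemma}\label{le:combine}
Let $\Gamma$ be a finite abelian group or a torus. Let $s_1,\ldots,s_n\in\Gamma$ satisfy $q_is_i=0$, where $2\le q_i\le Q$. For a character $\chi$ of $\Gamma$ define $\xi_i(\chi)\in\Z_{q_i}$ by $\chi(s_i)=\ee(\xi_i(\chi)/q_i)$. Assume that the functions $\Psi_i\colon\Z_{q_i}\to\R$ have $(\varepsilon,\kappa)$-models and that $\delta:=3n\sqrt Q\,\varepsilon\le1$.

Then on some weighted Gaussian space there are a $\Gamma$-valued random variable $S$ and independent copies $w_1,\ldots,w_n$ of the functions $w$ of these models, and there are an operator $T\colon L_2(\Gamma)\to L_2$ and a number $b$, with the following properties.
\begin{enumerate}[(i)]
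\item $T\chi\in\cH_{b+\sum_i\Psi_i(\xi_i(\chi))}$ for every character $\chi$.
\item With $W=\prod_iw_i$, the map $T^0f=Wf(S)$ is an isometry, and $\|T-T^0\|\le2\delta$.
\item If $f$ vanishes outside $A$ and $A^+=\bigcup_i(A+\Z s_i)$, then $\|\Ind{S\notin A^+}Tf\|_2\le\delta^2\|f\|_2$.
\item If $f$ is a combination of $M$ characters, then $\|Tf\|_4\le M^{1/4}e^{n\kappa}\|Tf\|_2$.
\item $\|Tf\|_2$ does not change when $f$ is translated.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the product of the spaces of the models and adjoin a uniform $t\in\Gamma$ of level zero. The formula $\widetilde f(t,y)=f(t+\sum_iy_is_i)$ defines an isometry of $L_2(\Gamma)$ into $L_2(\Gamma\times\prod_i\Z_{q_i})$. Put
\[
S=t+\sum_iY_is_i,\qquad Tf=(\mathrm{Id}\otimes J_1\otimes\cdots\otimes J_n)\widetilde f.
\]
Since $\widetilde\chi(t,y)=\chi(t)\prod_i\ee(\xi_i(\chi)y_i/q_i)$, property (i) follows from (a). Translating $f$ amounts to translating $Tf$ in the variable $t$, which gives (v). On the span of $M$ characters we have $\|f\|_4^2\le\|f\|_\infty\|f\|_2\le M^{1/2}\|f\|_2^2$, so (iv) follows from (c) and Lemma \ref{le:tensor}.

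Write $J_i=J_i^0+R_i$, where $\|R_i\|\le\delta/n$, and expand the tensor product. The term without any $R_i$ is $T^0$. The other terms have total norm at most $e^\delta-1\le2\delta$, which proves (ii). At each point, the term containing $R_i$ and no other $R_j$ is a linear combination of the values of $f$ on $S+\Z s_i$. In the setting of (iii) it therefore vanishes when $S\notin A^+$, and so does $T^0f$. The remaining terms have total norm at most $e^\delta-1-\delta\le\delta^2$.
\end{proof}

We can now disprove the weak type inequality on weighted Gaussian spaces.

\begin{lemma}\label{le:weak}
For every $K>0$ there are a weighted Gaussian space, levels $E_1<\ldots<E_r$ and $F_j\in\cH_{E_j}$ such that $F=\sum_jF_j$ satisfies $\p(F^*>1)>K\|F\|_2^2$.
\end{lemma}

\begin{proof}
Take the objects of Lemma \ref{le:finite} for a large $L$. By Proposition \ref{prop:models}, the functions $\Psi_i(\xi)=\gamma_i(-1)^\xi$ on $\Z_2$ have $(L^{-5},\kappa)$-models with $\kappa\le\exp(C(\log\log L)^2)$. We apply Lemma \ref{le:combine}, in which now $\delta\le CL^{-2}$. Let $F=Tg=\sum_kTg_k$. Then $Tg_k\in\cH_{b+k}$ and $\|F\|_2\le2$. Moreover
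\[
F^*\ge|W|g^*(S)-\Delta,\qquad\text{where }\Delta=\max_k\Big|(T-T^0)\sum_{j\le k}g_j\Big|,
\]
and $\|\Delta\|_2\le CL\delta\le C/L$ by Lemma \ref{le:RM}.

Consider the probability measure $d\Q=|W|^2d\p$. As $T^0$ is an isometry, $S$ is uniform under $\Q$. Hence
\[
\Q(g^*(S)\ge cL)\ge c,\qquad\Q(\Delta>|W|)\le\|\Delta\|_2^2\le CL^{-2}.
\]
The variables $w_i$ are independent under $\Q$. By (c) and \eqref{eq:J} we have $\|w_i\|_4\le Ce^\kappa$, so for $u>0$,
\[
\Q(|w_i|<e^{-u})\le e^{-2u},\qquad\Q(|w_i|>e^u)\le Ce^{4\kappa-2u}.
\]
It follows that the variance of $\log|W|=\sum_i\log|w_i|$ under $\Q$ is at most $\sigma^2:=Cn\kappa^2$. By Chebyshev's inequality there is an interval of length $C\sigma$ such that, with $\Q$-probability at least $c$, the variable $\log|W|$ lies in this interval and $F^*>cL|W|$. Splitting the interval into pieces of length one, we find $\rho>0$ such that
\[
\Q\big(F^*>cL\rho,\ \rho\le|W|\le e\rho\big)\ge c/\sigma.
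\]
Thus $\p(F^*>cL\rho)\ge c/(\sigma\rho^2)$. For $F'=F/(cL\rho)$ this gives
\[
\p\big((F')^*>1\big)\ge c\frac{L^2}\sigma\|F'\|_2^2.
\]
Since $\sigma\le CL^{3/2}\kappa$, the factor $L^2/\sigma$ tends to infinity with $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that for every $K$ there is $p\in(0,1)$ with the following property. For every $d$ there is a real tetrahedral polynomial $Z$ in finitely many of the variables $X_i$, $i>d$, without terms of degree at most $d$, such that
\begin{equation}\label{eq:claim}
\E Z^2\le p/K,\qquad\p(Z^*>1)\ge p.
\end{equation}

Start from Lemma \ref{le:weak}. At the expense of an absolute factor in $K$, we may replace $F$ by $2\operatorname{Re}F$ or $2\operatorname{Im}F$ and multiply it by a new Gaussian variable $x_0$. By approximation we may then assume that $F_j=x_0P_j$, where $P_j$ is a real polynomial of level $E_j$ in $x_1,\ldots,x_m$. Fix $p$ with $K\|F\|_2^2<p<\p(F^*>1)$.

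Only finitely many $H_\alpha$ occur in the $P_j$. We can therefore perturb the weights to positive rationals in such a way that, for $j<j'$, all terms of $P_j$ still have lower levels than all terms of $P_{j'}$. After multiplication by a common factor the weights are positive integers. We give $x_0$ the weight $\omega_0=d+1$.

For $0\le i\le m$ and $s\ge1$, let $\zeta_{i,s}$ be a product of $\omega_i$ variables $X_l$, $l>d$, with no variable used twice. The $\zeta_{i,s}$ are independent and satisfy \eqref{eq:ui}. In the Hermite expansion of $F$, replace each factor $H_a(x_i)$ by
\begin{equation}\label{eq:Hermite}
N^{-a/2}\sum_{\substack{s_1,\ldots,s_a\le N\\\text{distinct}}}\zeta_{i,s_1}\cdots\zeta_{i,s_a},
\end{equation}
and call the result $Z$. This turns $H_\alpha$ into a homogeneous tetrahedral polynomial whose degree is the level of $H_\alpha$. Orthogonality is preserved and norms do not increase, so $\E Z^2\le\|F\|_2^2$.

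As $N\to\infty$, the variables \eqref{eq:Hermite} converge jointly in law to the $H_a(x_i)$ (cf. \cite{RubinVitale}). Indeed, by \eqref{eq:ui} the power sums $N^{-k/2}\sum_{s\le N}\zeta_{i,s}^k$ converge to a standard Gaussian variable for $k=1$, to $1$ for $k=2$, and to $0$ for $k\ge3$, and it remains to use Newton's identities. The images of $F_1+\ldots+F_j$ are partial sums of the chaos expansion of $Z$. Hence $\p(Z^*>1)\ge p$ for large $N$, which proves the claim.

For $j\ge1$, let $p_j$ correspond to $K=j^4$. For $j=1,2,\ldots$ in turn, choose $\lceil1/p_j\rceil$ polynomials $Z_{j,l}$ satisfying \eqref{eq:claim}. Each time, take $d$ larger than all degrees and all indices used before. The series
\[
F=\sum_{j,l}jZ_{j,l}
\]
converges in $L_2$, because $\sum_{j,l}j^2\E Z_{j,l}^2\le2\sum_jj^{-2}$. Its terms occupy disjoint intervals of degrees, so $2F^*\ge jZ_{j,l}^*$ for all $j,l$. The events $\{Z_{j,l}^*>1\}$ are independent, and their probabilities have an infinite sum. By the Borel--Cantelli lemma, $F^*=\infty$ a.s.
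\end{proof}

\subsection{Existence of models}\label{sec:Runge}

We turn to Proposition \ref{prop:models}. In this subsection we construct models with no control of $\kappa$.

We use standard complex Gaussian variables $z=(x+ix')/\sqrt2$, with all weights equal to one. Recall that $z^k$ lies in the $k$-th Wiener chaos and that $\|z^k\|_2^2=k!$. For a polynomial $F$ in the real coordinates and $\theta\in\R/2\pi\Z$, put
\[
F^\theta=\sum_ke^{-ik\theta}\Pi_kF.
\]
The map $F\mapsto F^\theta$ preserves inner products, and it is multiplicative on functions of disjoint sets of variables. It sends a holomorphic polynomial $R(z)$ to $R(e^{-i\theta}z)$, and it sends $\bar z$ to $e^{-i\theta}\bar z$.

\begin{lemma}\label{le:Runge}
Let $\beta$ be a $\pi$-periodic function of modulus one which is continuous on $[0,\pi)$, and let $0<\delta<1$. Then there exist orthonormal polynomials $u,v$, a number $a\in(0,\delta]$ and events $A_\theta$, jointly measurable in $\theta$ and the Gaussian variables, such that
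\begin{equation}\label{eq:Runge}
\|\ind{A_\theta}u^\theta-a\beta(\theta)v^\theta\|_2\le\delta a\qquad\text{for all }\theta\in[0,\pi-\delta]+\pi\Z.
\end{equation}
\end{lemma}

\begin{proof}
Runge's theorem states that if a compact set in $\CC$ has connected complement, then every function holomorphic near this set is a uniform limit on it of holomorphic polynomials. We need two consequences. First, polynomials without constant term are dense in the continuous functions on a proper closed arc of the unit circle. Second, $\bar z$ is a limit in probability of holomorphic polynomials in $z$. To see this, approximate $\bar z$ by a constant on each of finitely many disjoint small closed squares which carry almost all of the Gaussian measure.

Let $\delta'=\delta/6$. Choose $c(\theta)=\sum_{j=1}^mc_je^{2ij\theta}$ with $|c-\beta|\le\delta'$ on $[0,\pi-\delta]+\pi\Z$. For a holomorphic polynomial $R$ put
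\[
v=\bar z_1\cdots\bar z_m,\qquad\widetilde u=\sum_{j=1}^mc_jR(z_1)\cdots R(z_j)\,\bar z_{j+1}\cdots\bar z_m.
\]
Then $\|v\|_2=1$, and $\widetilde u\perp v$ because $R(z_1)\perp\bar z_1$. Moreover
\[
\widetilde u^\theta-c(\theta)v^\theta=\sum_{j=1}^mc_j\Big(\prod_{l\le j}R(e^{-i\theta}z_l)-\prod_{l\le j}\overline{e^{-i\theta}z_l}\Big)\prod_{l>j}e^{-i\theta}\bar z_l.
\]
The law of the modulus of each summand does not depend on $\theta$. So the sum tends to zero in probability, uniformly in $\theta$, as $R(z)$ tends to $\bar z$ in probability. We can thus choose $R$ so that the events $A_\theta=\{|\widetilde u^\theta-c(\theta)v^\theta|\le\delta'\}$ satisfy $\|\ind{A_\theta^c}v\|_2\le\delta'$ for all $\theta$. For $\theta$ as in \eqref{eq:Runge} we get $\|\ind{A_\theta}\widetilde u^\theta-\beta(\theta)v^\theta\|_2\le3\delta'$. By orthogonality,
\[
\frac12\le|\langle\ind{A_\theta}\widetilde u^\theta,v^\theta\rangle|=|\langle\widetilde u^\theta,\ind{A_\theta^c}v^\theta\rangle|\le\delta'\|\widetilde u\|_2.
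\]
It remains to set $a=1/\|\widetilde u\|_2$ and $u=a\widetilde u$.
\end{proof}

\begin{lemma}\label{le:base}
For all $q\ge2$ and $\varepsilon\in(0,1/4]$ there is $\kappa<\infty$ such that every $\Psi\colon\Z_q\to\R$ has an $(\varepsilon,\kappa)$-model.
\end{lemma}

\begin{proof}
\emph{Step 1: the function $\Psi(\xi)=2\cdot\Ind{\xi\ne0}$.} Let $\Lambda$ be large. Apply Lemma \ref{le:Runge} to the $\pi$-periodic function with $\beta(\theta)=\exp(i\theta/(q\Lambda))$ on $[0,\pi)$. For $|\tau|=1$ put
\[
u_\tau=u+(\tau-1)(av+a^2u).
\]
Since $2\operatorname{Re}(\tau-1)=-|\tau-1|^2$, we have $\|u_\tau\|_2^2=1+|\tau-1|^2a^4$. For $\theta$ as in \eqref{eq:Runge},
\[
\|\ind{A_\theta}u^\theta\|_2^2=a^2+O(\delta a^2),\qquad\langle\ind{A_\theta}u^\theta,v^\theta\rangle=a\beta(\theta)+O(\delta a).
\]
Writing $\tau^{\ind{A_\theta}}=1+(\tau-1)\ind{A_\theta}$, we obtain
\begin{equation}\label{eq:one-copy}
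\big\langle\tau^{\ind{A_\theta}}u^\theta,u_\tau^\theta\big\rangle=1+a^2|\tau-1|^2(\beta(\theta)-1)+O(\delta a^2).
\end{equation}

Let $n=\lceil\Lambda/a^2\rceil$. Take independent copies $x_{j,l}$, $j\in\Z_q$, $l\le n$, of the Gaussian vector on which $u$ and $v$ depend. Define
\[
F_\xi=\prod_{j,l}u_{\ee(j\xi/q)}(x_{j,l}),\qquad Y_\theta=\sum_{j,l}j\ind{A_\theta}(x_{j,l})\in\Z_q.
\]
Then $\|F_0\|_2=1$. Let $\xi\ne0$, so that $\sum_j|\ee(j\xi/q)-1|^2=2q$. If $\delta\to0$ with $\Lambda$ fixed, then $\|F_\xi\|_2\to1$, and by \eqref{eq:one-copy},
\[
\big\langle\ee(\xi Y_\theta/q)F_0^\theta,F_\xi^\theta\big\rangle=\exp\big(2q\Lambda(\beta(\theta)-1)\big)+o(1),
\]
uniformly over the $\theta$ in \eqref{eq:Runge}. As $\Lambda\to\infty$, the exponential tends to $e^{2i\theta}$ uniformly. Now fix $\varepsilon'>0$. The excluded values of $\theta$ have measure $2\delta$. So, choosing first $\Lambda$ and then $\delta$, we can ensure that
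\begin{equation}\label{eq:average}
\frac1{2\pi}\int_0^{2\pi}\big\|\ee(\xi Y_\theta/q)F_0^\theta-e^{i\Psi(\xi)\theta}F_\xi^\theta\big\|_2^2\,d\theta\le(\varepsilon')^2\qquad\text{for all }\xi\in\Z_q.
\end{equation}

Next we make $\theta$ a function of a Gaussian variable. Take a new complex Gaussian variable $z_0$, and put $\theta=\arg z_0$ and $b_k=z_0^k/\sqrt{k!}$. The angle $\theta$ is uniform and independent of $|z_0|$. For fixed $j\in\Z$,
\[
\langle b_{N+j},e^{ij\theta}b_N\rangle=\frac{\Gamma(N+j/2+1)}{\sqrt{(N+j)!\,N!}}\longrightarrow1\qquad(N\to\infty).
\]
Therefore, for large $N$, the polynomial
\[
U_\xi=\sum_kb_{N+\Psi(\xi)-k}\,\Pi_kF_\xi\in\cH_{N+\Psi(\xi)}
\]
is within $\varepsilon'$ of $b_Ne^{i\Psi(\xi)\theta}F_\xi^\theta$ in $L_2$. Put $U=b_NF_0^\theta$ and $Y=Y_\theta$. Then $\|U\|_2=1$, and \eqref{eq:average} gives $\|U_\xi-\ee(\xi Y/q)U\|_2\le2\varepsilon'$.

Define $h_y=q^{-1/2}\sum_\xi\ee(-\xi y/q)U_\xi$. Condition (a) is clear. Condition (c) holds with some $\kappa$, since the $h_y$ are polynomials. Further, $h_y$ is within $2\sqrt q\,\varepsilon'$ of $\sqrt q\,U\Ind{Y=y}$. For $\xi\ne0$ we have $U_\xi\perp U_0$, and hence
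\[
q\|U\Ind{Y=y}\|_2^2=\sum_\xi\ee(-\xi y/q)\langle\ee(\xi Y/q)U,U\rangle=1+O(q\varepsilon').
\]
So (b) holds if $\varepsilon'$ is small enough.

\emph{Step 2: arbitrary functions.} Multiplying all weights by a number $\omega\ge0$ turns a model of $\Psi$ into a model of $\omega\Psi$. Multiplying $h_y$ by $\ee(-jy/q)$ turns it into a model of $\Psi(\cdot-j)$. Neither operation changes $\varepsilon$ or $\kappa$. Up to an additive constant, an arbitrary $\Psi$ equals
\[
\sum_{j\in\Z_q}(\max\Psi-\Psi(j))\Ind{\xi\ne j}.
\]
By Step 1, these $q$ summands have models of any prescribed accuracy, with $\kappa$ independent of $\Psi$. We apply Lemma \ref{le:combine} with $\Gamma=\Z_q$ and all $s_i=1$, and take $Y=S$ and $h_y=T(\sqrt q\ind{\{y\}})$.
\end{proof}

\subsection{Error correction and the proof of Proposition \ref{prop:models}}\label{sec:code}

For $P,\ell\ge2$, let $\kappa(P,\ell)$ be the infimum of those $\kappa$ for which every function on every $\Z_p$, $2\le p\le P$, has an $(e^{-\ell},\kappa)$-model. This quantity is nondecreasing in both arguments, and it is finite by Lemma \ref{le:base}. We prove two recursive inequalities. The first gains accuracy but needs larger groups. The second brings the size of the groups back down.

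Both proofs start in the same way. Let $\ell$ be large, $p\le\ell^{13}$ and $\Psi\colon\Z_p\to\R$. Let $m$ be the trigonometric polynomial given by Lemma \ref{le:bump} for $\rho=1/(8p)$. Its degree is at most $D=\lfloor24p\ell\rfloor$. We will use the following observation:
\begin{equation}\label{eq:frequencies}
\text{all frequencies $k$ of }\sum_{y\in\Z_p}\ee(\xi y/p)\,m(t-y/p)\text{ satisfy $|k|\le D$ and $k\equiv\xi\bmod p$.}
\end{equation}

\begin{lemma}\label{le:accuracy}
For large $\ell$, $\kappa(\ell^2,\ell)\le\ell^4\kappa(\ell^{13},0.6\ell)$.
\end{lemma}

\begin{proof}
Here $p\le\ell^2$. Let $m'$ be given by Lemma \ref{le:bump} for $\rho'=1/(100pD^2)$. Its degree is at most $C\ell^9$. On $\Gamma=\T^3$ define
\[
f_y(t)=m(t_1-y/p)m'(t_2)m'(t_3),\qquad A_y=\{|t_1-y/p|\le\rho,\ |t_2|\le\rho',\ |t_3|\le\rho'\}.
\]
Then $\|f_y\|_2=1$ and $\|f_y\ind{A_y^c}\|_2\le3e^{-2\ell}$.

With a frequency $a\in\Z^3$ we associate the polynomial $a(j)=a_1j^2+a_2j+a_3$. Taking the finite difference of order $2d$ of $a(\cdot)^d$, we get
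\[
(2d)!\,a_1^d=\sum_{j=0}^{2d}(-1)^j\binom{2d}ja(j)^d.
\]
On the integers in $[-D,D]$, the function $a_1\mapsto\Psi(a_1\bmod p)$ agrees with a real polynomial of degree at most $2D$. Hence there are real polynomials $P_0,\ldots,P_{4D}$ such that
\begin{equation}\label{eq:shares}
\Psi(a_1\bmod p)=\sum_{j=0}^{4D}P_j(a(j))\qquad\text{whenever }|a_1|\le D.
\end{equation}
Let $Q=\lfloor\ell^{13}\rfloor$. Every frequency $a$ of $f_y$ satisfies $|a(j)|\le C\ell^{12}<Q/2$ for $0\le j\le4D$. Define $\Psi_j$ on $\Z_Q$ by evaluating $P_j$ at the representative in $(-Q/2,Q/2]$.

We apply Lemma \ref{le:combine} to models of the $\Psi_j$ with $\varepsilon=e^{-0.6\ell}$ and to the points
\[
s_j=(j^2,j,1)/Q\in\T^3,\qquad0\le j\le4D.
\]
For large $\ell$ we have $\delta^2\le e^{-1.1\ell}$. The character with frequency $a$ has $\xi_j=a(j)\bmod Q$. So by \eqref{eq:frequencies}, \eqref{eq:shares} and part (i) of the lemma, the functions $Tf_y$ satisfy condition (a) of Definition \ref{def:model}. By parts (ii) and (v) they all have the same norm, which is at least $1/2$. Thus $h_y=Tf_y/\|Tf_y\|_2$ also satisfy (a).

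We claim that the sets $A_y^+=\bigcup_j(A_y+\Z s_j)$, $y\in\Z_p$, are pairwise disjoint. For any $j,j'$, the homomorphism
\[
t\mapsto t_1-(j+j')t_2+jj't_3
\]
vanishes at $s_j$ and at $s_{j'}$. It maps $A_y$ to within $\rho+(8D+16D^2)\rho'<1/(2p)$ of $y/p$. So for $y\ne y'$ the sets $A_y+\Z s_j$ and $A_{y'}+\Z s_{j'}$ have disjoint images, which proves the claim.

We may therefore define $Y$ so that $Y=y$ on $\{S\in A_y^+\}$. Part (iii), applied to $f_y\ind{A_y}$, and the bound $\|T\|\le3$ give
\[
\|h_y\Ind{Y\ne y}\|_2\le2\big(\delta^2+9e^{-2\ell}\big)\le e^{-\ell}.
\]
This is (b). Finally, suppose that the models of the $\Psi_j$ have parameter $\kappa$. By part (iv), condition (c) holds with parameter $C\log\ell+(4D+1)\kappa\le\ell^4\kappa$.
\end{proof}

\begin{lemma}\label{le:size}
For large $\ell$, all $\alpha\in[2,13]$ and all $\ell'\in[\ell/2,\ell]$,
\[
\kappa(\ell^\alpha,\ell')\le\ell^8\kappa\big(\ell^{\alpha/2+0.6},\ell'+0.01\ell\big).
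\]
\end{lemma}

\begin{proof}
Here $p\le\ell^\alpha$. Let $Q=\lceil4\sqrt D\rceil$, so that $Q\le\ell^{\alpha/2+0.6}$. The number of distinct fractions in $[0,1)$ with denominator at most $Q$ is asymptotic to $3Q^2/\pi^2$, and so it exceeds $2D+1$. By the Vandermonde determinant, the corresponding characters of $\Z$ span all functions on $\{-D,\ldots,D\}$. Grouping them by denominators and taking real parts, we find $\Psi_q\colon\Z_q\to\R$ with
\[
\Psi(k\bmod p)=\sum_{q=2}^Q\Psi_q(k\bmod q)\qquad\text{for }|k|\le D.
\]
Apply Lemma \ref{le:combine} with $\Gamma=\T$, $s_q=1/q$ and $\varepsilon=e^{-\ell'-0.01\ell}$. Put $h_y=T(m(\cdot-y/p))$, and let $Y/p$ be a multiple of $1/p$ nearest to $S$. Condition (a) follows from \eqref{eq:frequencies} and part (i). By part (ii), both quantities in (b) are at most $2\delta+e^{-2\ell}\le e^{-\ell'}$. By part (iv), condition (c) holds with parameter $C\log\ell+Q\kappa\le\ell^8\kappa$.
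\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:models}]
Put $k(\ell)=\kappa(\ell^2,\ell)$. Apply Lemma \ref{le:accuracy} once and then Lemma \ref{le:size} four times. The exponent of $\ell$ in the first argument takes the values $13$, $7.1$, $4.15$, $2.675$, $1.9375$. Hence, for $\ell$ larger than an absolute constant $\ell_0$,
\[
k(\ell)\le\ell^{36}\kappa(\ell^{1.94},0.64\ell)\le\ell^{36}k(0.7\ell).
\]
After at most $C\log\ell$ iterations the argument drops below $\ell_0$. Since $k(\ell_0)<\infty$ by Lemma \ref{le:base}, we conclude that $k(\ell)\le\exp(C\log^2\ell)$.
\end{proof}

\section{Proofs of results for Poisson stochastic integrals}\label{sec:Poisson}

We use standard properties of the multiple Poisson integrals $I_k$, which can be found in \cite{LastPenrose}.

\begin{proof}[Proof of Theorem \ref{thm:Poisson}]
(i) Write $F=\sum_kI_k(f_k)$ with symmetric kernels, so that $k!\|f_k\|_2^2\le\|F\|_2^2$. Since $\lambda$ is finite, $f_k$ is integrable. The variable $I_k(f_k)$ is then a signed sum of $2^k$ integrals of $f_k$ with respect to products of factorial measures of $\eta$ and powers of $\lambda$. Each of these random measures has mean $\lambda^{\otimes k}$. Hence
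\[
\E|I_k(f_k)|\le2^k\|f_k\|_1\le\frac{2^k\lambda(\cX)^{k/2}}{\sqrt{k!}}\|F\|_2,
\]
and the right-hand side is summable in $k$.

(ii) Choose disjoint sets $A_i$, $i\in\N$, with $1\le\lambda(A_i)<\infty$. The variables $X_i=(\eta(A_i)-\lambda(A_i))/\sqrt{\lambda(A_i)}$ are independent and have fourth moments at most $4$, so they satisfy \eqref{eq:ui}. Moreover $\cC_k(\X)$ is contained in the $k$-th Poisson chaos. Thus Theorem \ref{thm:main} applies.

(iii) Let $Z^{(N)}=\sum_Ic_I\prod_{i\in I}x_i$ be the polynomial from \eqref{eq:ZN}. Note that $|c_I|\le1$. Choose disjoint sets $A_1,\ldots,A_{2N}$ of measure $N^3$, and put
\[
\epsilon_i=(-1)^{\eta(A_i)},\qquad\epsilon_I=\prod_{i\in I}\epsilon_i,\qquad Z=\sum_Ic_I\epsilon_I.
\]
Then $|Z|\le1$. The law of $(\epsilon_i)$ is within $2Ne^{-2N^3}$ of the uniform law in total variation.

The $k$-th kernel of $(-1)^{\eta(A)}$ is $e^{-2\lambda(A)}(-2)^k\ind{A^k}/k!$. It follows that $k\mapsto\|\Pi_k\epsilon_I\|_2^2$ is the Poisson distribution with mean $4N^3|I|\le8N^4$. Let $\epsilon_I'$ be the sum of those $\Pi_k\epsilon_I$ for which $\big|k-4N^3|I|\big|<2N^3$, and put $Z'=\sum_Ic_I\epsilon_I'$. There are $4^N$ sets $I$, so Chernoff's bound for the Poisson distribution gives, for large $N$,
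\begin{equation}\label{eq:remainder}
\sum_I\sum_k(k+1)\|\Pi_k(\epsilon_I-\epsilon_I')\|_2\le e^{-cN^2}.
\end{equation}
The ranges of $k$ retained for different values of $|I|$ are disjoint, and they increase with $|I|$. Therefore the variables $\sum_{|I|\le j}c_I\epsilon_I'$ are partial sums of the chaos expansion of $Z'$. Together with \eqref{eq:ZN} and \eqref{eq:remainder}, this shows that
\[
\p\big((Z')^*\ge c\log N\big)\ge c,\qquad\|Z'\|_2\le2.
\]
All components of $Z'$ have orders in $[N,N^5]$.

Define $F$ by \eqref{eq:blocks} with these variables $Z$ as building blocks, using disjoint sets $A_i$ for different $j$. Define $F'$ in the same way from the variables $Z'$. Then $F$ is bounded. As in the proof of Theorem \ref{thm:Rademacher}, we have $\sum_k\mu_k\|\Pi_kF'\|_2^2<\infty$ and $(F')^*=\infty$ a.s. By \eqref{eq:remainder}, $\sum_k(k+1)\|\Pi_k(F-F')\|_2<\infty$, so $F$ has both properties as well.
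\end{proof}

\appendix
\section{Auxiliary inequalities}\label{app}

The following three facts are standard. We include their short proofs. The first is the inequality behind Theorem \ref{thm:RM}.

\begin{lemma}\label{le:RM}
Let $f_1,\ldots,f_N$ be orthogonal elements of a Hilbert space, and let $R$ be a bounded operator from this space into $L_2$. Then
\[
\Big\|\max_{k\le N}\Big|R\sum_{j\le k}f_j\Big|\Big\|_2\le(2+\log_2N)\,\|R\|\,\Big\|\sum_{j\le N}f_j\Big\|.
\]
\end{lemma}

\begin{proof}
Every initial segment of $\{1,\ldots,N\}$ is a union of dyadic intervals of different lengths. Write $f_I=\sum_{j\in I}f_j$. If $I$ runs over the dyadic intervals of one length, then
\[
\E\max_I|Rf_I|^2\le\|R\|^2\sum_I\|f_I\|^2\le\|R\|^2\Big\|\sum_jf_j\Big\|^2.
\]
It remains to take square roots and sum over the lengths.
\end{proof}

\begin{lemma}\label{le:tensor}
For $i=1,2$, let $V_i$ be a finite-dimensional space of random variables on which $\|f\|_4\le C_i\|f\|_2$. Then $\|f\|_4\le C_1C_2\|f\|_2$ on $V_1\otimes V_2$.
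\end{lemma}

\begin{proof}
Use the assumption in the second variable, then Minkowski's inequality, then the assumption in the first variable:
\[
\|f\|_4\le C_2\big\|\|f\|_{L_2(dx_2)}\big\|_{L_4(dx_1)}\le C_2\big\|\|f\|_{L_4(dx_1)}\big\|_{L_2(dx_2)}\le C_1C_2\|f\|_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:bump}
If $\ell$ is large and $\ell^{-20}\le\rho\le1/4$, then there is a trigonometric polynomial $m$ on $\T$, of degree at most $3\ell/\rho$, such that $\|m\|_2=1$ and $\|m\Ind{|t|>\rho}\|_2\le e^{-2\ell}$.
\end{lemma}

\begin{proof}
Let $N=\lceil1/\rho\rceil$, $k=\lceil2\ell\rceil$ and
\[
m_0(t)=\Big(\frac{\sin((2N+1)\pi t)}{(2N+1)\sin(\pi t)}\Big)^k.
\]
This is a trigonometric polynomial of degree $Nk\le3\ell/\rho$, and $|m_0|\le4^{-k}$ for $\rho\le|t|\le1/2$. Since $m_0(0)=1$, we have $\|m_0\|_2\ge(2Nk+1)^{-1/2}$. We take $m=m_0/\|m_0\|_2$.
\end{proof}

\end{document}
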